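\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\let\n\noindent
\def\la{\lambda}
\def\e{\epsilon}
\def\ka{\kappa}
\def\La{\Lambda}
\def\C{{\mathcal C}}
\def\R{{\mathcal R}}
\def\m{{\mathbf m}}
\def\fh{{\hat f}}
\def\yt{{\tilde y}}
\def\pt{{\tilde p}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\proof}{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\smallskip}

\begin{document}

\title{Polynomial generating functions for\\ $K$-restricted $\mathbb Z_k$-jagged partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fortin, Jacob and Mathieu wrote the generating function of $K$-restricted jagged partitions as an Andrews multiple sum coupled to one extra mode. We show that their theorem is the case $k=2$ of a formula valid for all $k\ge2$ and $K\ge3$, in which the extra mode is replaced by the $k-1$ modes of a $\mathbb Z_k$ parafermionic sum. We prove a stronger, polynomial formula, with bounded parts and two boundary parameters at each end. The proof is bijective. As applications, we count the original restricted jagged partitions with bounded entries, and we refine Andrews' sum by the alternating sum of the parts when the difference condition is at odd distance.
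\end{abstract}

\section{Introduction}

Partitions with $\la_j\ge\la_{j+\ka-1}+2$ and fewer than $i$ parts equal to 1 are counted, by length and weight, by Andrews' multiple sum \cite{An}
\begin{equation}\label{andrews}
F_{\ka,i}(z;q)=\sum_{m_1,\dots,m_{\ka-1}\ge0}\frac{z^N\,q^{N_1^2+\cdots+N_{\ka-1}^2+L_i}}{(q)_{m_1}\cdots(q)_{m_{\ka-1}}}\,.
\end{equation}
Here $1\le i\le\ka$, $(x;q)_n=(1-x)(1-xq)\cdots(1-xq^{n-1})$, $(q)_n=(q;q)_n$, and
\begin{equation}\label{NL}
N_j=m_j+\cdots+m_{\ka-1},\qquad L_j=N_j+\cdots+N_{\ka-1},\qquad L_\ka=0,\qquad N=L_1 .
\end{equation}

Fortin, Jacob and Mathieu \cite{FJM} found a companion of this result for jagged partitions. These are integer sequences $(n_1,\dots,n_m)$ with $n_j\ge n_{j+1}-1$, $n_j\ge n_{j+2}$ and $n_m\ge1$. Throughout, write
\[
K=2\ka-\e\ge3,\qquad \e\in\{0,1\}.
\]
The restriction studied in \cite{FJM} requires, for all $j\le m-K+1$,
\begin{equation}\label{old}
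n_j\ge n_{j+K-1}+1\qquad\hbox{or}\qquad n_j=n_{j+1}-1=n_{j+K-2}+1=n_{j+K-1}.
\end{equation}
Their main theorem concerns the restricted jagged partitions with at most $i-1$ pairs $01$. It says that these are generated by (\ref{andrews}), with $z$ replaced by $z^2$ and with the summand multiplied by
\[
\sum_{m_0\ge0}\frac{z^{m_0}\,q^{m_0(m_0+1)/2+\e m_0m_{\ka-1}}}{(q)_{m_0}}\,.
\]

Adding a staircase turns jagged partitions into partitions with difference 2 at distance 2. Here we allow any distance $k\ge2$. A {\it $\mathbb Z_k$-jagged partition} is a sequence $(n_1,\dots,n_m)$ such that the numbers
\[
\la_j=n_j+\frac{2(m-j)}k
\]
form an ordinary partition $\la$, and such that $n_j\ge n_{j+k}$. The last condition means $\la_j\ge\la_{j+k}+2$. The role of the pair $01$ is played by the block of $k$ entries $\gamma=(1-\frac{2(k-1)}k,\dots,1-\frac2k,1)$.

Let $f_j$ be the number of parts of $\la$ equal to $j$, with $f_j=0$ for $j\le0$. The {\it deficiencies}
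\[
d_j=k-f_j-f_{j+1}
\]
are non-negative. We call the sequence {\it $K$-restricted} if, for every integer $j$,
\begin{equation}\label{new}
(2-\e)(d_j+d_{j+2}+\cdots+d_{j+2\ka-2})+(d_{j+1}+d_{j+3}+\cdots+d_{j+2\ka-3})\ge2 .
\end{equation}
For odd $K$, this says that any $K$ consecutive deficiencies add up to at least 2. For $k=2$, condition (\ref{new}) is equivalent to (\ref{old}), by Lemma 4. Our main result is Theorem 5 of section 3, and the following is its unbounded limit.

\head{Theorem 1.} {\it Let $k\ge2$ and $1\le i\le\ka$. The $K$-restricted $\mathbb Z_k$-jagged partitions ending with at most $i-1$ copies of $\gamma$ have generating function
\begin{equation}\label{main}
\sum z^mq^{n_1+\cdots+n_m}=
\sum_{\substack{\ell_1,\dots,\ell_{k-1}\ge0\\ m_1,\dots,m_{\ka-1}\ge0}}
\frac{z^{S+kN}\;q^{\,\ell^TC^{-1}\ell+S/k+\e\ell_{k-1}m_{\ka-1}+N_1^2+\cdots+N_{\ka-1}^2+L_i}}
{(q)_{\ell_1}\cdots(q)_{\ell_{k-1}}\,(q)_{m_1}\cdots(q)_{m_{\ka-1}}}\,.
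\end{equation}
Here $S=\sum_{b<k}b\,\ell_b$, and $(C^{-1})_{bb'}=\min(b,b')-bb'/k$ is the inverse Cartan matrix of $A_{k-1}$.}

\medskip
For $k=2$ this is the theorem of \cite{FJM}. For general $k$, the form $\ell^TC^{-1}\ell$ is that of the Lepowsky--Primc formula for the $\mathbb Z_k$ parafermionic characters \cite{LP}. Theorem 5 also bounds the largest part and imposes two boundary conditions at each end.

The case $k=2$ has a substantial literature. For even $K$ it was solved in \cite{BFJM}. Jacob and Mathieu \cite{JM} gave a lattice-path model for all $K$. They also identified the restricted jagged partitions with the partitions that satisfy $f_j+f_{j+1}\le K-1$ and whose odd parts have even multiplicity. Such parity conditions were studied in \cite{AnP,Ku,KY}, and most recently by Dousse and Jang \cite{DJ} and by Hao, Niu, Sang and Shi \cite{HNSS}. The formulas in these works concern unbounded parts. Finitized characters related to the even case were obtained from paths in \cite{JM2}.

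Two other special cases of our family are known. If $K$ and the second boundary parameters are large, the restriction disappears and we are left with Warnaar's polynomial form of Andrews' sum \cite{Wa}. For $K=3$ we get a class of $(2k-2,3)$-configurations enumerated by Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT}. To our knowledge, Theorems 1 and 5 are new for $k\ge3$ and $K\ge4$, and so are the two applications in section 5. The main difficulty is the coupling $\ell_{k-1}m_{\ka-1}$ for odd $K$. We derive it from an exchange bijection, Lemma 8.

\section{Restricted frequency sequences}

It is convenient to work with the frequencies of $\la$. For $f=(f_1,\dots,f_P)$, put $|f|=\sum f_j$ and $w(f)=\sum jf_j$, and set $f_j=0$ outside $[1,P]$. A power of a word denotes repetition.

\head{Definition 2.} For $P\ge0$ and $0\le a,a'\le h$, let $\C_h(P;a,a')$ be the set of sequences $(f_1,\dots,f_P)$ of non-negative integers with
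\[
f_j+f_{j+1}\le h,\qquad f_1\le a,\qquad f_P\le a'.
\]
We call $h$ the {\it level}. For $P=0$, the set consists of the empty sequence.

\head{Definition 3.} For $P\ge1$, $0\le a,a'\le k$ and $1\le i,i'\le\ka$, let $\R_{k,K}(P;a,i;a',i')$ be the set of $f\in\C_k(P;a,a')$ that satisfy (\ref{new}) for every integer $j$, together with
\begin{equation}\label{bdry}
(f_1,f_2,\dots,f_{2i})\ne(a,k-a)^i,\qquad (f_P,f_{P-1},\dots,f_{P-2i'+1})\ne(a',k-a')^{i'}.
\end{equation}

For $a=k$, the first condition in (\ref{bdry}) allows at most $i-1$ final copies of $\gamma$. For $i=\ka$ it follows from (\ref{new}), and so does the second condition for $i'=\ka$.

As an example, take $k=K=3$, so that (\ref{new}) reads $f_j+2f_{j+1}+2f_{j+2}+f_{j+3}\le7$. The partitions with five parts, weight at most 11 and $\la_j\ge\la_{j+3}+2$ are
\[
33111,\quad 33211,\quad 33311,\quad 43111,\quad 53111,\quad 44111,\quad 43211 .
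\]
The first three violate the restriction. The other four contribute $q^{10}+3q^{11}$. After division by the staircase weight $q^{20/3}$, this is the beginning of the coefficient of $z^5$ in (\ref{main}) for $i=2$.

\head{Lemma 4.} {\it For $k=2$, conditions (\ref{old}) and (\ref{new}) are equivalent.}

\proof By \cite[sect.~7]{FJM}, a jagged partition violates (\ref{old}) exactly when it has $K$ consecutive entries of the form $p^u(p-1,p)^v$ or $(p,p+1)^vp^u$, with $u+2v=K$. These correspond to $K$ consecutive parts of $\la$ whose frequencies form the pattern
\[
(2,0)^v1^u\qquad\hbox{or}\qquad 1^u(0,2)^v .
\]
Such parts exist if and only if $f$ dominates a translate of one of these patterns entrywise. Indeed, each entry strictly between the extreme nonzero entries of a pattern belongs to an adjacent pair with sum 2, so $f$ must agree with the pattern there.

Next, $2\ka$ consecutive frequencies have total deficiency at most 1 exactly when they read $1^u\,0,2,0,2,\dots$ with $0\le u\le2\ka$, or the mirror image of this. The nonzero deficiency, if there is one, lies between entries $u$ and $u+1$.

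For $\e=0$, such a window violates (\ref{new}) exactly when $u$ is even, and these windows are the patterns above. For $\e=1$, all these windows violate (\ref{new}), and each dominates a pattern: drop the last entry if $u$ is odd and the first entry if $u$ is even. Conversely, for $\e=1$, a pattern completed by a 0 at the appropriate end has total deficiency 1. Since deficiencies decrease when frequencies increase, the lemma follows. \qed

\section{Polynomial generating functions}

Write $(x)_+=\max(x,0)$. For a vector $v=(v_1,\dots,v_h)$ of non-negative integers, define
\begin{align*}
\langle v\rangle&=\sum_b b\,v_b,\qquad\qquad
Q_a(v)=\sum_{b,b'}\min(b,b')\,v_bv_{b'}+\sum_b(b-a)_+v_b,\\
V_b(v;P,a,a')&=b(P+1)-(b-a)_+-(b-a')_+-2\sum_{b'}\min(b,b')\,v_{b'} .
\end{align*}
Let $G(V,n)$ be the polynomial that counts multisets of $n$ integers in $[0,V]$ by their sum. Thus
\[
G(V,n)=\frac{(q)_{V+n}}{(q)_V(q)_n}\quad(V\ge0),\qquad\qquad G(V,n)=\delta_{n,0}\quad(V<0).
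\]
From now on $c=\ka-1$ and $\m=(m_1,\dots,m_c)$. In the notation (\ref{NL}), we have $\langle\m\rangle=N$ and $Q_{i-1}(\m)=N_1^2+\cdots+N_c^2+L_i$.

\head{Theorem 5.} {\it Let $k\ge2$, $K\ge3$, $P\ge1$, $0\le a,a'\le k$ and $1\le i,i'\le\ka$. Then
\begin{multline}\label{poly}
\sum_{f\in\R_{k,K}(P;a,i;a',i')}z^{|f|}q^{w(f)}
=\sum_{\substack{\ell_1,\dots,\ell_{k-1}\ge0\\ m_1,\dots,m_c\ge0}}
z^{\langle\bar\ell\rangle}\,q^{\,Q_a(\bar\ell)+Q_{i-1}(\m)-N+\e\ell_{k-1}m_c}\\
\times\prod_{b=1}^{k-1}G(U_b-\e\delta_{b,k-1}m_c,\,\ell_b)\;\prod_{j=1}^{c}G(W_j-\e\delta_{j,c}\ell_{k-1},\,m_j),
\end{multline}
where}
\[
\bar\ell=(\ell_1,\dots,\ell_{k-1},N),\qquad U_b=V_b(\bar\ell;P,a,a'),\qquad W_j=V_j(\m;U_k+1,i-1,i'-1).
\]

The proof occupies the next section. We first deduce Theorem 1.

\smallskip\n{\it Proof of Theorem 1.} Take $a=a'=k$ and $i'=\ka$, and let $P\to\infty$. For fixed $\ell$ and $\m$, all the $U_b$ and $W_j$ tend to infinity, so each $G(\cdot,n)$ tends to $1/(q)_n$. The length is $m=\langle\bar\ell\rangle=S+kN$, and the staircase has weight $m(m-1)/k$. Since
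\[
Q_k(\bar\ell)=\sum_{b,b'<k}\min(b,b')\ell_b\ell_{b'}+2NS+kN^2,
\]
we have $Q_k(\bar\ell)-m(m-1)/k=\ell^TC^{-1}\ell+S/k+N$. This gives (\ref{main}). \qed

\section{Proof of Theorem 5}

We begin with a decomposition of $\C_h(P;a,a')$, which will be used at the three levels $k$, $k-1$ and $c$. It is a closed-form version of Warnaar's particle motion \cite{Wa}. The passage between consecutive levels is the path dilation familiar from \cite{Br,FW}. We give the proofs because the precise form of the bijection is needed.

Let $h\ge1$. To a sequence $f=(f_1,\dots,f_P)$ attach the {\it positions} $\mu_1,\dots,\mu_P$ and the {\it span} $\La$:
\begin{equation}\label{pos}
\mu_j=a+h(j-1)-2(f_1+\cdots+f_{j-1})-f_j,\qquad \La=a+a'+h(P-1)-2|f| .
\end{equation}
Then
\[
\mu_1=a-f_1,\qquad \mu_{j+1}-\mu_j=h-f_j-f_{j+1},\qquad \La-\mu_P=a'-f_P .
\]
Hence the positions determine $f$. For $P\ge1$, a non-negative sequence lies in $\C_h(P;a,a')$ exactly when $0\le\mu_1\le\cdots\le\mu_P\le\La$. Let $t_x$ be the number of positions equal to $x$, and write
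\[
t_x=e_x+2g_x,\qquad e_x\in\{0,1\},\qquad 0\le x\le\La .
\]
We call $f$ {\it reduced} if its positions are distinct.

\head{Lemma 6.} {\it Let $P\ge1$. There is a bijection $f\mapsto(\fh,g)$ from $\C_h(P;a,a')$ to the set of pairs of the following kind: $\fh$ is a reduced element of some $\C_h(P-2n;a,a')$, with span $\La\ge0$, and $g=(g_0,\dots,g_\La)$ is a non-negative sequence with sum $n$. The sequences $f$ and $\fh$ have the same span, the positions of $\fh$ are the $x$ with $e_x=1$, and
\begin{equation}\label{weight}
|f|=|\fh|+hn,\qquad w(f)=w(\fh)+2n|\fh|+hn^2+(h-a)n+\sum_xx\,g_x .
\end{equation}}

\proof If $\mu_j=\mu_{j+1}$, then $f_j+f_{j+1}=h$. By (\ref{pos}), deleting these two entries deletes the two positions and leaves the other positions and the span unchanged. Repeating this gives $\fh$.

Conversely, let $f$ have any length $P\ge0$, and let $0\le x\le\La$. Put $\mu_0=0$ and $\mu_{P+1}=\La$, and choose $j$ with $\mu_j\le x\le\mu_{j+1}$. After the $j$th entry, insert the pair $(p,h-p)$, where
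\[
p=a+hj-2(f_1+\cdots+f_j)-x .
\]
At $x=\mu_j$, the number $p$ equals $h-f_j$, or $a$ if $j=0$. At $x=\mu_{j+1}$ it equals $f_{j+1}$, or $h-a'$ if $j=P$. Hence $0\le p\le h$. The insertion creates two positions equal to $x$ and preserves the other positions and the span, so it inverts the deletion. It increases $w$ by
\[
(j+1)p+(j+2)(h-p)+2(f_{j+1}+\cdots+f_P)=2h-a+x+2|f| .
\]
Summing over $n$ insertions gives (\ref{weight}). \qed

The reduced elements of $\C_h(P;a,a')$ are the elements of
\[
\C_{h-1}\big(P;\min(a,h-1),\min(a',h-1)\big),
\]
together with one exception: the one-term sequence $(h)$, when $P=1$ and $a=a'=h$. The sequences that reduce to this exception are $(h,0,h,\dots,0,h)$, and they have span 0. We call them {\it saturated}. They occur only when $a=a'=h$.

Iterating Lemma 6 gives the following bijective form of \cite[Theorem 5]{Wa}.

\head{Lemma 7.} {\it The set $\C_h(P;a,a')$ is in bijection with the data consisting of a vector $v=(v_1,\dots,v_h)$ of non-negative integers, called the content, and, for each $b$, a multiset $\rho^{(b)}$ of $v_b$ integers in $[0,V_b(v;P,a,a')]$. Under this bijection $|f|=\langle v\rangle$, $\La=V_h$, and $w(f)$ is $Q_a(v)$ plus the sum of the elements of all the $\rho^{(b)}$.

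If $f$ is not saturated, then $\rho^{(h)}$ contains $x$ exactly $g_x$ times, and the other multisets are those of $\fh$ at level $h-1$. The sequence $f$ is saturated exactly when $2v_h=P+1$, and then the other $v_b$ vanish.}

\proof Use induction on $h$. For $h=0$ there is one sequence and one (empty) datum. The same holds for $P=0$, because $v_b>0$ then implies $V_b\le b-2b<0$.

Let $h,P\ge1$, and put $\hat v=(v_1,\dots,v_{h-1})$ and $\hat P=P-2v_h$. Then
\begin{align*}
V_b(v;P,a,a')&=V_b(\hat v;\hat P,a,a')\qquad(b<h),\\
V_h(v;P,a,a')&=a+a'+h(\hat P-1)-2\langle\hat v\rangle,\\
Q_a(v)&=Q_a(\hat v)+2v_h\langle\hat v\rangle+hv_h^2+(h-a)v_h .
\end{align*}
The quantities $V_b(\hat v;\hat P,a,a')$ and $Q_a(\hat v)$ do not change if $a$ or $a'$ is lowered from $h$ to $h-1$. By Lemma 6 and induction, the data with $\hat P\ge0$ therefore correspond to the non-saturated sequences, with the stated weights.

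If $\hat P<0$, then $v_h>0$, so we need $V_h\ge0$. This forces $\hat P=-1$, $a=a'=h$, $\hat v=0$ and $V_h=0$. The unique such datum has weight $hv_h^2$, as does the saturated sequence. \qed

We now come to the exchange bijection. Consider $L\ge1$ sites $0,\dots,L-1$, and let {\it edge} $x$ join sites $x$ and $x+1$. Fix $n,n',Y,Z\ge0$ and numbers $\alpha_0,\dots,\alpha_Y,\beta_0,\dots,\beta_Z\in\{0,1\}$ such that
\[
L=Y+\sum_y\alpha_y+2n=\sum_p\beta_p+2n' .
\]
We cut the sites, from left to right, into possibly empty blocks in two ways.
\begin{itemize}
\item A sequence $0\le y_1\le\cdots\le y_n\le Y$ gives $Y+1$ blocks {\it of the first kind}, separated by single sites. Block $y$ has $\alpha_y+2\#\{s:y_s=y\}$ sites.
\item A sequence $0\le p_1\le\cdots\le p_{n'}\le Z$ gives $Z+1$ blocks {\it of the second kind}, with no separators. Block $p$ has $\beta_p+2\#\{r:p_r=p\}$ sites.
\end{itemize}
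An edge is {\it interior} to a block if both its ends lie in that block. The two sequences are {\it compatible} if no edge is interior to a block of each kind.

\head{Lemma 8.} {\it For every choice of the $\alpha_y$ and $\beta_p$,}
\begin{equation}\label{exch}
\sum_{\rm compatible}q^{\,y_1+\cdots+y_n+p_1+\cdots+p_{n'}}=q^{nn'}\,G(Y-n',n)\,G(Z-n,n').
\end{equation}

\proof The cases $n=0$ and $n'=0$ are immediate, so assume $n,n'\ge1$. Put
\[
\xi_y=y+\alpha_0+\cdots+\alpha_{y-1},\qquad \eta_p=\beta_0+\cdots+\beta_{p-1}.
\]
The increments of $\xi$ are 1 or 2, and those of $\eta$ are 0 or 1. Also $L=\xi_{Y+1}-1+2n=\eta_{Z+1}+2n'$. Define intervals of edges
\[
I_s=[\xi_{y_s},\,\xi_{y_s+1}-1]+2(s-1),\qquad J_r=[\eta_{p_r},\,\eta_{p_r+1}]+2(r-1).
\]
Write $I<J$ if $I$ lies strictly to the left of $J$. Then $I_1<I_2<\cdots$ and $J_1<J_2<\cdots$, and the left ends of consecutive $J$'s differ by at least 2.

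The edges interior to block $y$ of the first kind form the convex hull of the $I_s$ with $y_s=y$. The same holds for the second kind and the $J_r$. Hence compatibility means that all the intervals are disjoint, that no $J$ lies between two $I$'s with the same $y$, and that no $I$ lies between two $J$'s with the same $p$.

For a compatible pair, set
\[
\yt_s=y_s-\#\{r:J_r<I_s\},\qquad \pt_r=p_r-\#\{s:I_s<J_r\}.
\]
The total amount subtracted is $nn'$. We claim that
\begin{equation}\label{boxes}
0\le\yt_1\le\cdots\le\yt_n\le Y-n',\qquad 0\le\pt_1\le\cdots\le\pt_{n'}\le Z-n .
\end{equation}
The numbers of edges before $I_1$, between $I_s$ and $I_{s+1}$ when $y_s<y_{s+1}$, and after $I_n$ are respectively
\[
\xi_{y_1}\le2y_1,\qquad \xi_{y_{s+1}}-\xi_{y_s+1}+2\le2(y_{s+1}-y_s),\qquad \xi_{Y+1}-\xi_{y_n+1}\le2(Y-y_n).
\]
These gaps therefore contain at most $y_1$, $y_{s+1}-y_s$ and $Y-y_n$ of the $J$'s. When $y_s=y_{s+1}$, the gap contains none. This proves the first half of (\ref{boxes}).

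Likewise, the numbers of edges before $J_1$, between $J_r$ and $J_{r+1}$ when $p_r<p_{r+1}$, and after $J_{n'}$ are
\[
\eta_{p_1}\le p_1,\qquad \eta_{p_{r+1}}-\eta_{p_r+1}+1\le p_{r+1}-p_r,\qquad \eta_{Z+1}-\eta_{p_{n'}+1}\le Z-p_{n'} .
\]
They bound the numbers of $I$'s in these gaps, which proves the second half.

It remains to show that each $(\yt,\pt)$ satisfying (\ref{boxes}) has exactly one preimage. Take a word with $n$ letters $I$ and $n'$ letters $J$. Let $y_s$ be $\yt_s$ plus the number of $J$'s before the $s$th $I$, and let $p_r$ be $\pt_r$ plus the number of $I$'s before the $r$th $J$. These are weakly increasing sequences in $[0,Y]$ and $[0,Z]$.

Call the word {\it consistent} if the resulting intervals are disjoint and occur in the order of the word. A consistent word gives a compatible pair, because a $J$ between $I_s$ and $I_{s+1}$ forces $y_s<y_{s+1}$, and similarly with the roles exchanged. Thus the preimages of $(\yt,\pt)$ correspond to the consistent words.

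Suppose that $s<n$ letters $I$ and $r<n'$ letters $J$ have been read, and consider the inequality
\begin{equation}\label{test}
\xi_{\yt_{s+1}+r+1}+2s\le\eta_{\pt_{r+1}+s+1}+2r .
\end{equation}
There is exactly one word in which, at every such stage, the next letter is $I$ if (\ref{test}) holds and $J$ if it fails. We show that this word is consistent and that no other is.

If (\ref{test}) holds and $I$ comes next, then $y_{s+1}=\yt_{s+1}+r$ and $p_{r+1}\ge\pt_{r+1}+s+1$. So (\ref{test}) gives $I_{s+1}<J_{r+1}$. If it fails and $J$ comes next, then $p_{r+1}=\pt_{r+1}+s$ and $y_{s+1}\ge\yt_{s+1}+r+1$, which gives $J_{r+1}<I_{s+1}$. Hence this word is consistent.

Conversely, take a consistent word at the same stage. If it continues with $I^\nu J$, where $\nu\ge1$, then $I_{s+\nu}<J_{r+1}$. Therefore
\[
\xi_{\yt_{s+\nu}+r+1}+2(s+\nu-1)\le\eta_{\pt_{r+1}+s+\nu}+2r\le\eta_{\pt_{r+1}+s+1}+(\nu-1)+2r ,
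\]
and (\ref{test}) holds because $\yt_{s+1}\le\yt_{s+\nu}$. If it continues with $J^\nu I$, then $J_{r+\nu}<I_{s+1}$. Therefore
\[
\eta_{\pt_{r+\nu}+s+1}+2(r+\nu-1)<\xi_{\yt_{s+1}+r+\nu}+2s\le\xi_{\yt_{s+1}+r+1}+2(\nu-1)+2s ,
\]
and (\ref{test}) fails because $\pt_{r+1}\le\pt_{r+\nu}$. This proves uniqueness, and (\ref{exch}) follows. \qed

We can now prove the theorem, in four steps.

\medskip\n{\it Step 1: reduction to $a,a'\le k-1$.} If $a'=k$, append a zero to $f$ and replace $(P,a')$ by $(P+1,0)$. If $a=k$, prepend a zero and replace $(P,a)$ by $(P+1,0)$. Both operations preserve the $U_b$ and condition (\ref{new}). They also preserve (\ref{bdry}), since a frequency equal to $k$ has zero neighbours. The second operation increases $w(f)$ by $|f|$, in agreement with $Q_0(\bar\ell)=Q_k(\bar\ell)+\langle\bar\ell\rangle$. So we may assume $a,a'\le k-1$, and then no sequence is saturated at level $k$.

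\medskip\n{\it Step 2: the conditions in terms of $(\fh,g)$.} Apply Lemma 6 at level $k$. It gives $\fh\in\C_{k-1}(P-2N;a,a')$ and $g=(g_0,\dots,g_\La)$, where $N=\sum g_x$. Put $L=\La+1$.

Since $k-a\ge1$, the equality $(f_1,\dots,f_{2i})=(a,k-a)^i$ holds exactly when $t_0\ge2i$. The other end is similar. Thus (\ref{bdry}) is equivalent to
\[
g_0\le i-1,\qquad g_\La\le i'-1 .
\]

Consider (\ref{new}) for $1\le j\le P-2\ka+1$, where all the deficiencies involved are differences of consecutive positions. For $\e=1$, it fails for some such $j$ exactly when $2\ka$ positions lie in a set $\{x,x+1\}$. For $\e=0$, these positions must in addition form $\ka$ pairs of equal numbers. Given (\ref{bdry}), which covers the case $\La=0$, these instances of (\ref{new}) are therefore equivalent to
\[
g_x+g_{x+1}+\e\,e_xe_{x+1}\le c\qquad(0\le x<\La).
\]
In other words, the conditions considered so far say that
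\begin{itemize}
\item[(A)] $g\in\C_c(L;i-1,i'-1)$, after shifting the indices by one;
\item[(B)] if $\e=1$, no edge $x$ has both $e_x=e_{x+1}=1$ and $g_x+g_{x+1}=c$.
\end{itemize}

We must also consider the other values of $j$. We have $d_j=k\ge2$ for $j<0$ and for $j>P$, and we have $d_0,d_P\ge1$. A violation of (\ref{new}) that involves $d_0$ therefore requires $\e=1$, $P\ge2\ka-1$, $d_0=1$ and $d_1=\cdots=d_{2\ka-2}=0$. Then
\[
(f_1,\dots,f_{2\ka-1})=f^*:=(k-1,1,k-1,\dots,1,k-1).
\]
If $P\ge2\ka$, this gives $d_{2\ka-1}\le1$, so (\ref{new}) already fails at $j=1$. The same argument applies to $d_P$. The only further condition is thus
\begin{itemize}
\item[(C)] if $\e=1$, $P=2\ka-1$ and $a=a'=k-1$, then $f\ne f^*$.
\end{itemize}
The sequence excluded by (C) corresponds to $\fh=(k-1)$ and $g=(c)$.

\medskip\n{\it Step 3: $K$ even.} Only (A) remains. Apply Lemma 7 to $\fh$ at level $k-1$, with content $\ell=(\ell_1,\dots,\ell_{k-1})$. Apply it also to $g$ at level $c$, with content $\m$. Then $\langle\m\rangle=N$ and $\La=U_k$, and the bounds on the multisets are the $U_b$ and the $W_j$. By (\ref{weight}), $w(f)$ is
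\[
Q_a(\bar\ell)+Q_{i-1}(\m)-N
\]
plus the sum of the elements of all the multisets. The term $-N$ arises because the indices of $g$ start at 0.

This gives the terms of (\ref{poly}) with $P-2N\ge0$ and $U_k\ge0$. The other terms vanish, as we now check. If $P-2N<0$, then $U_k\le a+a'-2k<0$. If $U_k<0$ and some $m_j>0$, then $W_j\le j(U_k+2)-2j<0$. Finally, if $N=0$ and the first product in (\ref{poly}) is nonzero, then $\ell$ is the content of some $\fh$ of length $P\ge1$, so that $U_k=\La\ge0$.

\medskip\n{\it Step 4: $K$ odd.} We use the same encoding and impose (B) and (C). A term of (\ref{poly}) that vanishes for $\e=0$ also vanishes for $\e=1$, and it corresponds to no pair $(\fh,g)$. So fix $\ell$ and $\m$ giving a nonzero term in Step 3. Fix also all the multisets except the top one of $\fh$ and the top one of $g$. We must show that (B) and (C) replace their contribution $G(U_{k-1},\ell_{k-1})\,G(W_c,m_c)$ by
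\begin{equation}\label{goal}
q^{\ell_{k-1}m_c}\,G(U_{k-1}-m_c,\ell_{k-1})\,G(W_c-\ell_{k-1},m_c).
\end{equation}

Let $\hat P$ be the length of $\fh$. Let $\mu'_j$ be its positions at level $k-1$, with multiplicities $t'_y$. By (\ref{pos}), its span at that level is $Y=U_{k-1}=L-\hat P\ge0$, and its positions at level $k$ are $\mu'_j+j-1$. Hence, as a word,
\begin{equation}\label{word}
e_0e_1\cdots e_\La=1^{t'_0}\,0\,1^{t'_1}\,0\cdots0\,1^{t'_Y}.
\end{equation}
So the edges with $e_x=e_{x+1}=1$ are those interior to blocks of sizes $t'_0,\dots,t'_Y$, separated by single sites.

Next, group the sites of $g$ according to their positions at level $c$, which lie in $[0,Z]$ with $Z=W_c$. This gives $Z+1$ consecutive blocks. An edge satisfies $g_x+g_{x+1}=c$ exactly when it is interior to one of them.

Whether $\fh$ or $g$ is saturated depends only on the contents. There are three cases.

Suppose first that neither is saturated. By Lemma 7, the fixed data determine the parities $\alpha_y$ and $\beta_p$ of the two families of block sizes. The two free multisets are the sequences $(y_s)$ and $(p_r)$ of Lemma 8, with $n=\ell_{k-1}$ and $n'=m_c$. Condition (B) is compatibility, and (C) is automatic. So (\ref{goal}) is (\ref{exch}).

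Suppose next that $\fh$ is saturated. Then $Y=0$, $\ell_{k-1}\ge1$ and all $e_x=1$. If $m_c=0$, conditions (B) and (C) hold, and (\ref{goal}) equals the original contribution. If $m_c>0$, then (\ref{goal}) vanishes. In that case either $L>1$ and some edge has $g_x+g_{x+1}=c$, which violates (B), or $L=1$ and $g=(c)$, which violates (C).

Suppose finally that only $g$ is saturated. Then $Z=0$, $m_c\ge1$, and every edge has $g_x+g_{x+1}=c$. By (\ref{word}), condition (B) holds exactly when all $t'_y\le1$, that is, when $\ell_{k-1}=0$. This agrees with the factor $G(-\ell_{k-1},m_c)$ in (\ref{goal}).

Theorem 5 is proved. \qed

\section{Two applications to partition counting}

The first application is a polynomial version of the theorem of \cite{FJM}.

\head{Corollary 9.} {\it Let $M\ge1$ and $1\le i\le\ka$. The jagged partitions that satisfy (\ref{old}), contain at most $i-1$ pairs $01$ and have all entries at most $M$ are generated by
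\begin{multline*}
\sum_{m_0,\dots,m_c\ge0}z^{m_0+2N}\,q^{m_0(m_0+1)/2+\e m_0m_c+N_1^2+\cdots+N_c^2+L_i}\\
\times G(M-m_0-\e m_c,\,m_0)\prod_{j=1}^cG(W_j-\e\delta_{j,c}m_0,\,m_j),
\end{multline*}
where $W_j=j(2M+1)-(j-i+1)_+-2(N_1+\cdots+N_j)$.}

\proof Fix the length $m\ge1$ and put $P=M+m-1$. The entries are at most $M$ exactly when the first two are, that is, when $\la_1\le P$ and $f_P\le1$. By Lemma 4, we may apply Theorem 5 with $k=a=2$, $a'=1$ and $i'=\ka$. Write $m_0=\ell_1$, so that $m=m_0+2N$. Then $U_1=M-m_0$ and $U_2=2M-1$. Removing the staircase as in the proof of Theorem 1 gives the result. \qed

The second application concerns the partitions in Andrews' theorem itself. Let ${\rm alt}(\la)=\la_1-\la_2+\la_3-\cdots$.

\head{Corollary 10.} {\it Let $\ka\ge2$ and $1\le i\le\ka$. Sum over the partitions with $\la_j\ge\la_{j+2\ka-1}+2$ and at most $2i-1$ parts equal to 1. Then
\[
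\sum_\la z^{{\rm length}(\la)}u^{{\rm alt}(\la)}q^{|\la|}
=\sum_{h,n,m_1,\dots,m_c\ge0}
\frac{z^{h+2n+2N}\,u^{h+n}\,q^{h^2+2hn+2n^2+n+2(nm_c+N_1^2+\cdots+N_c^2+L_i)}}
{(uq;q^2)_{\lceil h/2\rceil}\,(q^2;q^2)_{\lfloor h/2\rfloor}\,(q^2;q^2)_n\prod_{j=1}^c(q^2;q^2)_{m_j}}\,.
\]
At $u=1$, this series equals $F_{2\ka,2i}(z;q)$.}

\proof Write the multiplicity of the part $x+1$ as $e_x+2g_x$, with $e_x\in\{0,1\}$. The conditions on $\la$ become $g_x+g_{x+1}+e_xe_{x+1}\le c$ and $g_0\le i-1$.

The $e_x$ describe a partition into distinct parts, say $R$ of them. Subtract the staircase $(R-1,\dots,1,0)$ from it, and write the multiplicity of $y+1$ in the result as $t'_y=\alpha_y+2g'_y$, with $\alpha_y\in\{0,1\}$. The $\alpha_y$ describe a partition $\pi$ into $h$ distinct parts, and $R=h+2n$ with $n=\sum g'_y$. Removing two equal parts does not change an alternating sum. Hence
\begin{align*}
{\rm alt}(\la)&={\rm alt}(\pi)+\lfloor h/2\rfloor+n,\\
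|\la|&=\frac{R(R-1)}2+|\pi|+2n+2\sum_yy\,g'_y+2\sum_x(x+1)g_x .
\end{align*}

Fix $\pi$ and $n$. For large $L$, require that the parts of $\la$ be at most $L$ and that $g_{L-1}=0$. Then $g\in\C_c(L;i-1,0)$ is not saturated, and (\ref{word}) holds with $Y=L-R$. Apply Lemmas 7 and 8 in base $q^2$, as in Step 4, and let $L\to\infty$. The sum over $g'$ and $g$, with weight $z^{2\sum g_x}q^{2\sum yg'_y+2\sum(x+1)g_x}$, becomes
\[
\sum_{\m}\frac{z^{2N}\,q^{2(Q_{i-1}(\m)+nm_c)}}{(q^2;q^2)_n\prod_j(q^2;q^2)_{m_j}}\,.
\]
Finally, subtracting $(h,\dots,2,1)$ from $\pi$ and reading the remainder by columns gives
\[
\sum_\pi u^{{\rm alt}(\pi)}q^{|\pi|}=\frac{u^{\lceil h/2\rceil}\,q^{h(h+1)/2}}{(uq;q^2)_{\lceil h/2\rceil}\,(q^2;q^2)_{\lfloor h/2\rfloor}}\,.
\]
Multiplying these contributions yields the formula. The last assertion is Andrews' theorem (\ref{andrews}). \qed

\section{Further remarks}

The proof explains why the parity of $K$ matters. In both cases, the numbers $g_x$ of removable pairs obey a second condition of Gordon type. For even $K$ this condition does not involve the reduced sequence, and (\ref{main}) factors as
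\[
F_{\ka,i}(z^k;q)\sum_{\ell_1,\dots,\ell_{k-1}\ge0}\frac{z^S\,q^{\,\ell^TC^{-1}\ell+S/k}}{(q)_{\ell_1}\cdots(q)_{\ell_{k-1}}}\,.
\]
For odd $K$, the intervals $I_s$ and $J_r$ must avoid one another, and each of the $\ell_{k-1}m_{\ka-1}$ pairs of them costs one unit of weight. This is a two-body shift of the kind computed in \cite{FJMMT}. The point of Lemma 8 is that the result does not depend on the parities $\alpha_y$ and $\beta_p$. That is why the same coupling appears for every $k$.

Two questions are left unanswered. First, for $k=2$ and $z=1$ the sum (\ref{main}) is an infinite product \cite[Theorem 11]{FJM}. We have no such evaluation for $k\ge3$.

Second, for odd $K$ one can impose $d_j+\cdots+d_{j+K-1}\ge r$ with an arbitrary $r$, and we have treated only $r=2$. Suppose that $P=2N$ and $|f|=kN$, so that $\fh$ is empty. The inequalities with $1\le j\le P-K$ then say that any $r$ consecutive $g_x$ add up to at most $\ka-1$. The general problem thus involves the $(\ka-1,r)$-configurations. A positive multiple sum for these is given in \cite{FJMMT} for $r=3$, and we do not know one for general $\ka$ and $r$.

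\section{Conclusion}

The generating function of \cite{FJM} is the first member of a family indexed by $k\ge2$, and every member has a positive polynomial form with boundary conditions at both ends. The coupling term for odd $K$, verified in \cite{FJM} through $q$-difference equations, is produced here by an explicit bijection. This family differs from that of the 02-, 012- and 001-partitions of \cite{FJM2}. It would be interesting to find restrictions on those partitions to which Lemma 8 applies.

\end{document}
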